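\documentclass[aps,pra,reprint,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket,booktabs}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\plaq}{\textsc{Plaquette}}
\newcommand{\Pf}{P_{\mathrm{fail}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Replica sampling: A polynomial-time simulator for fault-tolerant circuits under weak general noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Designers of fault-tolerant quantum computers need logical error rates under the noise of their own devices, which includes coherent errors, relaxation, crosstalk, and leakage.
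General-purpose samplers for such noise, including those of the \plaq{} platform, either simplify the noise without a controlled error or have a cost that grows exponentially with the circuit.
We prove that below a constant noise strength both drawbacks can be avoided.
Our sampler takes a fault-tolerant Clifford circuit of size $N$, such as a surface-code memory, in which every gate is replaced by an arbitrary channel within $\gamma$ of the ideal one.
Leakage may be fully coherent, provided that it is removed at regular intervals.
The sampler returns the complete measurement record, logical outcomes included, to any total variation distance $\delta$ in time $N^{O(1)}(N/\delta)^{O(1/\log(1/\gamma))}$.
At the same expected cost, it gives an unbiased estimator of the logical failure probability $\Pf$ with variance at most $2\Pf+\delta$.
The main tool is a least-squares computation of amplitude ratios that is accurate on average, even though individual amplitudes can vanish through interference.
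The guarantee is asymptotic: the noise strength that our proof certifies is far below that of present hardware.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Error correction protects a quantum memory against noise far more general than random Pauli flips.
Constant thresholds have recently been proved for coherent errors in topological and quantum low-density parity-check (qLDPC) codes~\cite{han,tamiya}, and for general circuit-level channels in single-shot schemes~\cite{zhao}.
These theorems show that the logical error rate decays with the code distance.
Its actual value depends on the device and the decoder, and is found by simulation.

Anyone who relies on such a simulation faces two questions:
(i) how far is the sampled distribution from the one that the device model defines?
(ii) as the code grows, what does it cost to make that distance smaller than the logical error rate?

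For Pauli noise, stabilizer simulation is exact and takes polynomial time~\cite{aaronson,stim}.
For other noise, the available methods
\begin{enumerate*}[label=(\roman*), itemjoin={{; }}, itemjoin*={{; or }}]
\item discard coherence, by Pauli twirling or by tracking leaked levels classically~\cite{marshall,plaquette}
\item keep it at exponential cost, through full-state or quasiprobability simulation~\cite{bennink,hakkaku}
\item truncate a perturbative, sparse, or tensor-network representation~\cite{hines,tuloup,harper}
\item map special noise on the surface code to free fermions~\cite{bekp,darmawan}
\end{enumerate*}.
The \plaq{} platform of Conchello Vendrell \emph{et al.}~\cite{plaquette} compiles one hardware model into samplers of the first two kinds, and shows that the choice can change logical error rates by more than an order of magnitude.
Its XPauli sampler is efficient but approximate, and is validated against full-state simulation on small codes.
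Its quasiprobability samplers are unbiased, but their variance grows exponentially with the number of noisy gates.
To our knowledge, no method has been proved both accurate and efficient for general circuit-level noise of fixed strength.

This paper gives such a method, with three contributions.
\begin{enumerate}
\item \emph{A polynomial-time sampler.}
Below a constant noise strength, the \emph{replica sampler} draws complete measurement records to any total variation distance $\delta$ in time polynomial in the circuit size and $1/\delta$ (Theorem~\ref{thm:main}).
The accuracy can be set below the logical error rate.
\item \emph{Unbiased logical error rates.}
For any decoder, the sampler yields an unbiased estimator of $\Pf$ without the exponential variance of quasiprobability sampling (Theorem~\ref{thm:unbiased}).
\item \emph{Coverage of standard memories.}
The hypotheses hold for surface-code memory experiments, and for CSS qLDPC memories with locally generated stabilizers and at least logarithmic distance (Proposition~\ref{prop:memory}).
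\end{enumerate}
Table~\ref{tab:compare} places the sampler among earlier methods.

\begin{table}[t]
\caption{Samplers for a distance-$d$ surface-code memory with $d$ rounds and noise of fixed strength.
The last row requires weak noise and regular leakage removal.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
Sampler & Error & Cost \\
\midrule
Pauli twirl, XPauli & uncontrolled & $\mathrm{poly}(d)$ \\
Quasiprobability & unbiased & $e^{O(d^3)}$ \\
Full state & none & $e^{O(d^2)}$ \\
Replica (this work) & any $\delta$, or unbiased & $\mathrm{poly}(d,1/\delta)$ \\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:background} specifies the circuits and error models and rewrites the noise as small Pauli rotations.
Section~\ref{sec:sampler} constructs the sampler.
Section~\ref{sec:results} proves its guarantees and applies them to memory experiments.
Section~\ref{sec:outlook} discusses limitations and open problems.

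\section{Background and setting: from noisy gates to measurement records}
\label{sec:background}

This section fixes the simulation task.
We first state what we require of the ideal circuit, and then what we require of the noise.
We then convert every admissible error model into one normal form.
Constants hidden in $O(\cdot)$ may depend on the parameters $r,\kappa,\lambda,q,\tau$ introduced below, and on nothing else.

\subsection{Circuits}

An ideal circuit prepares qubits in $\ket0$, applies layers of Clifford gates on at most $r$ qubits each, and ends every qubit with a $Z$ measurement, possibly in the middle of the circuit.
A reset is a fresh qubit, and idling counts as a gate.
A \emph{wire} is the segment of a qubit between two consecutive operations, and $N$ is the number of wires.
Two wires are adjacent if they meet at a gate.
Distances refer to this graph, which has bounded degree.

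The circuit comes with a family of \emph{detectors}, which are parities of outcomes that are deterministic without noise.
A \emph{fault pattern} places a Pauli operator, up to phase, on each wire.
Three kinds of pattern, which we call \emph{moves}, have no observable effect~\cite{bacon}: $Z$ just after a preparation, $Z$ just before a measurement, and a Pauli $P$ just before a gate $U$ together with $UPU^\dagger$ just after it.
We require the following, for some $d\ge1$.
\begin{enumerate}[label=(C\arabic*)]
\item The wires on which a Pauli can flip a given detector lie within distance $r$ of one another.
\item If a fault pattern flips no detector and is supported in a connected set of $m<d$ wires, then it is a product of moves within distance $\kappa m$ of that set.
\item $N\le e^{\lambda d}$.
\end{enumerate}
Condition (C2) says that small undetectable faults are harmless for a local reason.
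It is a circuit version of local topological order~\cite{bhm}, and $d$ plays the role of the fault distance.
Logical observables need not be local, and there may be any number of them.

\subsection{Error models}

Each qubit is embedded in a system with $q$ levels, of which two are computational.
Each gate is replaced by a completely positive, trace-preserving (CPTP) map on the corresponding systems.
Crosstalk is a noisy idle gate on several qubits.
Preparation and measurement errors are noisy idle gates next to ideal preparations and measurements, and a measurement reports the level.
We require the following.
\begin{enumerate}[label=(N\arabic*)]
\item Restricted to computational inputs, each noisy gate is within diamond norm $\gamma$ of the ideal gate.
\item In every $\tau$th layer, the output of each noisy gate lies outside the computational subspace with probability at most $\gamma$, for every input.
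\end{enumerate}
Condition (N2) describes regular, imperfect leakage removal~\cite{miao}, and is empty when $q=2$.
Between removals, gates may act arbitrarily on leaked inputs.
They may spread leakage, corrupt neighboring qubits, and preserve coherence between all levels.
A classical environment that evolves independently of the qubits, such as the phonon sectors of Ref.~\cite{plaquette}, is handled by drawing its trajectory first, provided that both conditions hold in every sector.

\subsection{Noisy gates as Pauli rotations}

The sampler works with a purified circuit in which all errors are small rotations.

\begin{lemma}
\label{lem:normal}
For small enough $\gamma$, the noisy record is a function of the record of the following circuit.
It consists of the ideal circuit, $O(N)$ idle auxiliary qubits that are prepared in $\ket0$ and measured in $Z$, and $M=O(N)$ Pauli rotations with angles $0<|\theta_\ell|\le\varepsilon$, where $\varepsilon=O(\sqrt\gamma)$.
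Each rotation has an \emph{anchor} wire, shared with $O(1)$ other rotations.
It acts only on auxiliary qubits and on wires within distance $O(1)$ of its anchor.
Rotations acting on the same auxiliary qubit have anchors within distance $O(1)$.
\end{lemma}

\begin{proof}
Pad $q$ to a power of two, and write each system as a qubit together with flag qubits, which read zero on the computational subspace.
Let a noisy gate have Kraus operators $K_i$ and dilation $V=\sum_iK_i\otimes\ket i$.
Let $U$ be the ideal gate, $\Pi$ the computational projector, and $D$ its rank.
Choose the environment basis so that $\sum_i\Tr(U^\dagger K_i\Pi)\ket i$ is a positive multiple of $\ket0$.
That multiple is $D$ times the square root of the entanglement fidelity, which is at least $1-\gamma$ by (N1).
Hence $V\Pi$ is within $\sqrt{2D\gamma}$ of $U\Pi\otimes\ket0$ in Frobenius norm.

Two nearby isometries $J,J'$ are related by a unitary near the identity, namely the polar part of $J'J^\dagger+(1-J'J'^\dagger)(1-JJ^\dagger)$.
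We can therefore write $V=WS$, where $W$ is a unitary with $\|W-1\|=O(\sqrt\gamma)$ and the isometry $S$ equals $U\otimes\ket0$ on computational inputs.
In a removal layer we can also make $S$ have no leaked output.
To do so, first replace $V$ by $\Pi V(V^\dagger\Pi V)^{-1/2}$, which is $O(\sqrt\gamma)$-close to it by (N2).
Then make the previous correction inside the range of $\Pi$, and absorb both corrections into $W$.
Extend each $S$ to a unitary on the systems and their fresh environment.

Cut the circuit into blocks in every removal layer, after the factors $S$ and before the factors $W$.
At a cut all flags of live qubits are exactly zero, so they can be exchanged for fresh ones.
Defer the measurements inside each block to its end, and move every $W$ to the end of its block by conjugating it with the later factors $S$.
Blocks have bounded depth, so the result acts on a bounded light cone and is still $O(\sqrt\gamma)$-close to the identity.
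The factors $S$ now act on computational inputs and fresh environments, so they can be replaced by the ideal gates.

Finally, consider the map from angles to the ordered product of rotations about all nontrivial Paulis on a fixed number of qubits.
Its differential at zero is invertible.
By the inverse function theorem, each conjugated $W$ is such a product up to phase, with angles $O(\sqrt\gamma)$.
Drop the zero angles, and anchor the remaining rotations at a wire of the original gate.
The flags and environments are the auxiliary qubits, and each is touched only by nearby rotations from at most two consecutive blocks.
\end{proof}

From now on, the record $y$ includes the auxiliary outcomes, and each of them counts as a detector.
Let $\ket\psi$ be the stabilizer state of the ideal circuit before measurement.
Propagating the rotations to the end of the circuit gives the noisy state $\ket{\Psi_M}$, where
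\begin{equation}
\ket{\Psi_j}=R_j\cdots R_1\ket\psi,\quad
R_\ell=\cos\theta_\ell-i\sin\theta_\ell\,P_\ell ,
\end{equation}
and each $P_\ell$ is a Hermitian Pauli operator.
Write $\Psi_j(y)=\braket{y|\Psi_j}$ and $p_j(y)=|\Psi_j(y)|^2$, and let $a_\ell$ be the string of bits flipped by $P_\ell$.
The task is to sample from $p_M$.

Running times count arithmetic operations on real numbers, and we treat the angles as input.
They solve one constant-size problem per noisy gate, and an error $x$ in each of them changes $p_M$ by at most $Mx$ in total variation.

\section{A sampler for circuits with arbitrary weak CPTP imperfections}
\label{sec:sampler}

The sampler starts from a noiseless record and switches on the rotations one at a time.
We first show that each step needs only the ratio of two amplitudes.
We then write these amplitudes as sums over fault clusters, and bound the contribution of large clusters.
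Next we compute the ratio by least squares.
Finally, we show how to maintain the reference fault set that the computation uses.

\subsection{Sampling one rotation at a time}

We use the gate-by-gate method of Bravyi, Gosset, and Liu~\cite{bgl}.
At step $j$, define the vector $u(y)=(u_0,u_1)$ by
\begin{equation}
u_0=\frac{\Psi_{j-1}(y)}{\sqrt2},\qquad
u_1=\frac{-i\bra yP_j\ket{\Psi_{j-1}}}{\sqrt2}.
\end{equation}
Then $2\|u(y)\|^2=p_{j-1}(y)+p_{j-1}(y+a_j)$, so
\begin{equation}
\label{eq:unorm}
\sum_y\|u(y)\|^2=1,\qquad p_{j-1}(y)\le2\|u(y)\|^2 .
\end{equation}
Given $y\sim p_{j-1}$, keep $y$ with probability
\begin{equation}
\label{eq:keep}
\pi(u)=\frac{|u_0\cos\theta_j+u_1\sin\theta_j|^2}{\|u\|^2},
\end{equation}
and otherwise replace it by $y+a_j$.
The rotation $R_j$ preserves the total probability of the pair $\{y,y+a_j\}$, and $\pi(u)=p_j(y)/[p_j(y)+p_j(y+a_j)]$.
The new record is therefore distributed as $p_j$.

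Only the direction of $u$ matters.
Since $\pi$ is the expectation of a projector, replacing $u$ by $\hat u$ changes it by at most $\dist(u,\mathbb C\hat u)/\|u\|$.

\subsection{Fault clusters}

For a set $F\subseteq[M]=\{1,\dots,M\}$, let $P_F$ be the time-ordered product of its Paulis, let $a(F)=\sum_{\ell\in F}a_\ell$, and let $T_y(F)=\bra yP_F\ket\psi$.
Sums of sets are symmetric differences.
Expanding the rotations gives
\begin{equation}
\label{eq:expand}
\begin{gathered}
\Psi_j(y)=\sum_{F\subseteq[j]}w(F)\,T_y(F),\\
w(F)=\prod_{\ell\in F}(-i\sin\theta_\ell)\prod_{\ell\in[j]\setminus F}\cos\theta_\ell .
\end{gathered}
\end{equation}
If $\theta_j$ is replaced by $\pi/4$, the terms with $j\notin F$ sum to $u_0$ and those with $j\in F$ sum to $u_1$.

We say that $F$ \emph{explains} $y$ if $T_y(F)\ne0$.
A set $c$ is \emph{silent} if $a(c)$ is the $X$ part of a stabilizer of $\ket\psi$, that is, if $c$ flips no deterministic parity.
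If $G$ explains $y$, then $F$ does so exactly when $F+G$ is silent.

Call two rotations adjacent if their anchors are within a fixed distance.
By (C1) and Lemma~\ref{lem:normal}, we can choose this distance so that rotations flipping a common detector are adjacent.
The resulting graph has degree $\Delta=O(1)$.

\begin{lemma}
\label{lem:phase}
For silent $c$, there are a phase $\phi_y(c)$ and a bit $B(F,c)$, both computable in polynomial time, such that
\begin{equation}
\label{eq:phase}
T_y(F+c)=\phi_y(c)\,(-1)^{B(F,c)}\,T_y(F).
\end{equation}
The bit $B$ is independent of $y$, linear in $F$, and symmetric on silent sets.
Moreover, there is $d'=\Omega(d)$ such that every connected set $c$ with $|c|<d'$ that flips no detector is silent.
For such $c$ and silent $c'$, $B(c',c)=0$ unless $c'$ has an anchor within distance $O(|c|)$ of an anchor of $c$.
\end{lemma}

\begin{proof}
Reordering Paulis gives $P_{F+c}=(-1)^{b(F,c)}P_FP_c$ with $b$ bilinear.
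Multiplying $P_c$ by a stabilizer with the same $X$ part gives $P_c\ket\psi=\omega Z^{h}\ket\psi$, for a phase $\omega$ and a string $h$ found by Gaussian elimination.
Equation~\eqref{eq:phase} follows with $\phi_y(c)=\omega(-1)^{h\cdot y}$ and $B(F,c)=b(F,c)+h\cdot a(F)$.
Computing $T_y(c+c')$ in both orders, for $y$ in the support of $\ket\psi$, shows symmetry.

A connected set $c$ acts on the ideal circuit inside a connected set of $O(|c|)$ wires.
If it flips no detector and $|c|<d'$ for a suitable $d'=\Omega(d)$, then by (C2) its fault pattern is a product of moves within distance $O(|c|)$.
On each auxiliary qubit its Paulis multiply to $1$ or $Z$ up to phase, and $Z$ is a move.
Applying a move, or reordering the Paulis on a wire, multiplies the circuit amplitude by a phase that depends only on $y$ and on the Paulis on the wires involved.
Thus $T_y(F+c)$ equals $T_y(F)$ times a phase that depends on $F$ only within distance $O(|c|)$ of $c$.
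Taking $F=\emptyset$ shows that $c$ is silent.
Comparing $F=\emptyset$ with $F=c'$ proves the last claim.
\end{proof}

In the surface code, $B$ counts the linking of $X$-type and $Z$-type loops in spacetime, so even well-separated clusters can interact.

A \emph{small polymer} is a nonempty connected silent set of size less than $d'$.
A \emph{large polymer} is a nonempty silent set all of whose components have size at least $d'$.
Two polymers are \emph{compatible} if they are disjoint, not adjacent, and not both large.
No component of a silent set $D$ flips a detector, so its components of size less than $d'$ are silent, and hence so is the union of the others.
This gives a bijection $D\mapsto\Gamma(D)$ between silent sets and families of pairwise compatible polymers.
Grouping the large components in this way is what keeps logical errors in the simulation.

Define $U(c,c')=(-1)^{B(c,c')}$ for compatible polymers and $U(c,c')=0$ otherwise, so that $U(c,c)=0$.
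Two polymers \emph{interact} if $U(c,c')\ne1$.

\begin{lemma}
\label{lem:count}
There is a constant $A\ge1$ such that, among polymers of size $m$, at most $A^m$ are large, at most $A^m$ contain a given rotation, and at most $|c|A^m$ interact with a given polymer $c$.
The polymers of size at most $k$ can be listed in time $N^{O(1)}A^k$.
\end{lemma}

\begin{proof}
At most $(e\Delta)^m$ connected sets of size $m$ contain a given vertex~\cite{borgs}.
A large polymer has at most $m/d'$ components.
Choosing their sizes, a vertex in each, and their shapes gives at most $2^mM^{m/d'}(e\Delta)^m$ possibilities, which is $e^{O(m)}$ by (C3).
By Lemma~\ref{lem:phase}, a small polymer of size $m$ that interacts with $c$ contains one of the $|c|e^{O(m)}$ rotations within distance $O(m)$ of $c$.
To list polymers, enumerate these candidate sets and test each for silence.
\end{proof}

Fix $j$, and consider only polymers inside $[j]$.
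A \emph{reference} for $y$ is a smallest set $G\subseteq[j]$ that explains $y$.
Put $\mu(D)=w(G+D)T_y(G+D)$ for silent $D$, and note that $\mu(\emptyset)\neq0$.
By Eq.~\eqref{eq:phase}, $\mu(D)=\mu(\emptyset)\,W(\Gamma(D))$, where
\begin{equation}
\label{eq:polymer}
W(\Gamma)=\prod_{c\in\Gamma}\frac{\mu(c)}{\mu(\emptyset)}\prod_{\{c,c'\}\subseteq\Gamma}U(c,c').
\end{equation}
The weight $W(\Gamma)$ is computable in polynomial time and vanishes on incompatible families.
We write $\supp\Gamma$ for the union of the members of $\Gamma$, and $\|\Gamma\|$ for the sum of their sizes.

\subsection{Bounding interference}

The factors $\mu(c)/\mu(\emptyset)$ need not be small, because a record can have two equally short explanations.
The total amplitude can even vanish.
The usual convergence criterion for cluster expansions~\cite{kp} therefore fails.
We use instead a bound that holds after summing over records.

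Set
\begin{equation}
\label{eq:constants}
\eta=\sqrt2\,\varepsilon^{1/4},\quad K=2\varepsilon^{-3/2},\quad Q=4eA,\quad \varrho=eQ\eta .
\end{equation}
We assume throughout that $\varrho\le1/2$, which holds for small $\gamma$.
It implies
\begin{equation}
\label{eq:half}
\sum_{m\ge1}(A\eta)^m\le\tfrac12 .
\end{equation}
Assign an arbitrary reference $G(y)$ to each $y$ that has an explanation, and set all amplitudes to zero for other $y$.
For a function $g$ of the record, let $\|g\|_2^2=\sum_y|g(y)|^2$.

For a compatible family $\Gamma$ and a set $S\subseteq[M]$, let $H(\Gamma,S)$ be the sum of $\mu(D)$ over silent $D\subseteq[j]$ with $\Gamma\subseteq\Gamma(D)$ and $D\cap S\subseteq\supp\Gamma$.
Put $H=0$ for incompatible $\Gamma$.

\begin{lemma}
\label{lem:pin}
Suppose that at most one of $|\theta_1|,\dots,|\theta_j|$ exceeds $\varepsilon$.
Restricted to the records with $|G(y)\cap S|\ge|S|/2-1$,
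\begin{equation}
\|H(\Gamma,S)\|_2\le K\eta^{\|\Gamma\|+|S|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\|\Gamma\|+|S|$.
Define $H'$ like $H$, but replace the condition $\Gamma\subseteq\Gamma(D)$ by the condition that every component of $\supp\Gamma$ is a component of $D$.
Let $X\subseteq[j]$ consist of the rotations in $S$, in $\supp\Gamma$, or adjacent to $\supp\Gamma$.
Then $H'$ is the part of Eq.~\eqref{eq:expand} with $F\cap X=\sigma$, where $\sigma=(G+\supp\Gamma)\cap X$.

Since $G$ is a smallest explanation, $|c\setminus G|\ge|c\cap G|$ for each polymer $c$.
The number of elements of $\sigma$ in $S\cup\supp\Gamma$ is thus at least $\|\Gamma\|/2$, and also at least $|G\cap S|$.
Averaging the two bounds, it is at least $s/4-1/2$.

For fixed $\sigma$, summing over $F$ outside $X$ restores the unitaries $R_\ell$.
The resulting vector has squared norm exactly
\begin{equation}
\prod_{\ell\in\sigma}\sin^2\theta_\ell\prod_{\ell\in X\setminus\sigma}\cos^2\theta_\ell .
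\end{equation}
The set $\sigma$ depends on $y$, so we bound $|H'|^2$ by the sum over all $\sigma\subseteq X$ with at least $s/4-1/2$ elements in $S\cup\supp\Gamma$.
Then $\|H'\|_2^2$ is at most the probability that independent faults of probabilities $\sin^2\theta_\ell$ hit that many elements of $S\cup\supp\Gamma$.
Allowing for the one large angle, this is at most $2^s\varepsilon^{2(s/4-3/2)}$.
Hence $\|H'\|_2\le K\eta^s/2$.

If $\Gamma$ has no large member, then $H=H'$.
If it has a large member $L$, then
\begin{equation}
H'(\Gamma,S)=H(\Gamma,S)+\sum_{L'}H(\Gamma_{L'},S).
\end{equation}
Here $L'$ runs over the large polymers that avoid $X$, and $\Gamma_{L'}$ has $L\cup L'$ in place of $L$.
By downward induction on $|L|$ and Eq.~\eqref{eq:half}, the sum has norm at most $K\eta^s\sum_{L'}\eta^{|L'|}\le K\eta^s/2$.
\end{proof}

Now fix a cutoff $k\ge1$ with $M\varrho^k\le1$, and replace $\theta_j$ by $\pi/4$.
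Let $\cP$ be the set of polymers of size at most $k$, and $\cP_>$ the set of the others.
By Lemma~\ref{lem:count},
\begin{equation}
t_k:=\sum_{c\in\cP_>}\eta^{|c|}\le M\varrho^k\le1 .
\end{equation}
For disjoint $\Gamma,\cX\subseteq\cP$, define the truncated amplitude with $\Gamma$ required and $\cX$ forbidden,
\begin{equation}
\label{eq:Z}
\begin{aligned}
Z(\Gamma,\cX)&=\mu(\emptyset)\sum_{\Gamma\subseteq\Lambda\subseteq\cP\setminus\cX}W(\Lambda)\\
&=\sum_{\Lambda\subseteq\cX\cup\cP_>}(-1)^{|\Lambda|}H(\Gamma\cup\Lambda,\emptyset).
\end{aligned}
\end{equation}
The second line is inclusion--exclusion.
Lemma~\ref{lem:pin} then gives
\begin{equation}
\label{eq:Zbound}
\|Z(\Gamma,\cX)\|_2\le K\eta^{\|\Gamma\|}\exp\Big(1+\sum_{c\in\cX}\eta^{|c|}\Big).
\end{equation}

Let $\cP_j\subseteq\cP$ be the polymers containing $j$, and put
\begin{equation}
\tilde v=\big(Z(\emptyset,\cP_j),\;Z(\emptyset,\emptyset)-Z(\emptyset,\cP_j)\big).
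\end{equation}
Without truncation this vector would be $v=(u_0,u_1)$ if $j\notin G$, and $v=(u_1,u_0)$ if $j\in G$.
The truncation error in either amplitude consists of the terms in the second line of Eq.~\eqref{eq:Z} for which $\Lambda$ meets $\cP_>$.
Its norm is at most $Ke^{1/2}(e^{t_k}-1)\le4Kt_k$, so
\begin{equation}
\label{eq:trunc}
\|v-\tilde v\|_2\le12KM\varrho^k .
\end{equation}

\subsection{Amplitude ratios by least squares}
\label{sec:ls}

It remains to find the direction of $\tilde v$.
We expand $Z(\emptyset,\emptyset)$ and $Z(\emptyset,\cP_j)$ side by side, as two replicas, following only the polymers on which they differ.
This produces linear equations that the true amplitudes satisfy.
We then show that any solution with small values at the leaves has nearly the correct ratio at the root.

\subsubsection{The replica tree}

A node $\nu$ of the tree carries two states $(\Gamma_1,\cX_1)$ and $(\Gamma_2,\cX_2)$, and has size $m(\nu)=\|\Gamma_1\|+\|\Gamma_2\|$.
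The root carries $(\emptyset,\emptyset)$ and $(\emptyset,\cP_j)$.
Each state defines a field on $\cP$,
\begin{equation}
s_i(c)=\mathbf 1[c\notin\cX_i]\prod_{b\in\Gamma_i}U(b,c)\in\{0,\pm1\}.
\end{equation}
By Eq.~\eqref{eq:polymer}, $Z(\Gamma_i,\cX_i)=W(\Gamma_i)\Phi(s_i)$, where
\begin{equation}
\Phi(s)=\mu(\emptyset)\sum_{\Lambda\subseteq\cP}W(\Lambda)\prod_{c\in\Lambda}s(c).
\end{equation}
Let $\cD_i$ be the set of $c$ with $s_1(c)\ne s_2(c)$ and $s_i(c)\ne0$.
Forbidding $\cD_1$ in the first replica and $\cD_2$ in the second turns both fields into the same field $s_0$.

Fix an order on $\cP$, and let $\cD_i^{<c}$ be the elements of $\cD_i$ that precede $c$.
A node with $m(\nu)\ge k$ is \emph{cut} and has no children.
Every other node has the following children.
\begin{enumerate}[label=(\roman*)]
\item For each $c\in\cD_1$, a child with states $(\Gamma_1\cup\{c\},\cX_1\cup\cD_1^{<c})$ and $(\Gamma_2,\cX_2)$.
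\item For each $c\in\cD_2$, a child with states $(\Gamma_1,\cX_1\cup\cD_1)$ and $(\Gamma_2\cup\{c\},\cX_2\cup\cD_2^{<c})$.
\end{enumerate}
Each $\Gamma_i$ stays compatible and disjoint from $\cX_i$.
The tree depends on $U$, but not on $y$ or $G$.

\begin{lemma}
\label{lem:tree}
At every node, $\sum_{c\in\cX_i}\eta^{|c|}\le(m(\nu)+1)/2$.
Moreover $\sum_\nu Q^{-m(\nu)}\le e$, and the tree has at most $eQ^{2k}$ nodes.
\end{lemma}

\begin{proof}
Suppose that $c$ does not contain $j$ and interacts with no member of $\Gamma_1\cup\Gamma_2$.
By induction from the root, $s_1(c)=s_2(c)=1$, and $c$ has never belonged to $\cD_1$ or $\cD_2$.
The first claim thus follows from Lemma~\ref{lem:count} and Eq.~\eqref{eq:half}.
It also follows that $\Gamma_1\cup\Gamma_2$ is connected to $j$ in the interaction graph, if we join $j$ to the polymers that contain it.

Call a pair of families $(\Lambda_1,\Lambda_2)$ consistent with a node if $\Gamma_i\subseteq\Lambda_i$ and $\Lambda_i\cap\cX_i=\emptyset$ for both $i$.
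A pair consistent with a node is consistent with its parent and with none of its siblings.
The nodes consistent with a given pair therefore lie on one path, along which $m$ strictly increases.
Every node is consistent with its own pair $(\Gamma_1,\Gamma_2)$, so this pair determines the node.

A polymer $b$ can lie in $\Gamma_1$, in $\Gamma_2$, or in both, with total weight at most $3Q^{-|b|}$.
Let $f_h(c)$ be the total weight of the trees of polymers of height at most $h$ that hang from $c$, not counting $c$ itself.
Then $f_0=1$, and $f_h(b)\le e^{|b|}$ for all $b$ implies
\begin{equation}
f_{h+1}(c)\le\exp\Big(3|c|\sum_{m\ge1}(eA/Q)^m\Big)=e^{|c|}.
\end{equation}
The same bound holds for $j$, regarded as having size one.
Every connected family has a spanning tree, so $\sum_\nu Q^{-m(\nu)}\le e$.
The last claim follows because all nodes have size less than $2k$.
\end{proof}

\subsubsection{The linear system}

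Introduce complex unknowns $\alpha_\nu,\beta_\nu$ at every node, and $z_\nu$ at every uncut node.
Let $\nu'$ and $\nu''$ run over the children of $\nu$ of types (i) and (ii), respectively.
At each uncut node impose
\begin{equation}
\label{eq:system}
\begin{aligned}
\alpha_\nu&=W(\Gamma_1)z_\nu+\sum_{\nu'}\alpha_{\nu'},&\quad \beta_{\nu'}&=\beta_\nu,\\
\beta_\nu&=W(\Gamma_2)z_\nu+\sum_{\nu''}\beta_{\nu''},&\quad \alpha_{\nu''}&=W(\Gamma_1)z_\nu .
\end{aligned}
\end{equation}
The values $\alpha_\nu=Z(\Gamma_1,\cX_1)$, $\beta_\nu=Z(\Gamma_2,\cX_2)$, and $z_\nu=\Phi(s_0)$ form a solution $\xi$.
Indeed, the two sums classify the terms of $Z(\Gamma_i,\cX_i)$ by the first element of $\cD_i$ that is present.
Give any solution the cost
\begin{equation}
\cN=\sum_{\nu\ \mathrm{cut}}\Big(\eta^{\|\Gamma_2\|-\|\Gamma_1\|}|\alpha_\nu|^2+\eta^{\|\Gamma_1\|-\|\Gamma_2\|}|\beta_\nu|^2\Big).
\end{equation}
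By Eq.~\eqref{eq:Zbound} and Lemma~\ref{lem:tree}, the true solution is cheap on average:
\begin{equation}
\label{eq:cheap}
\sum_y\cN(\xi)\le2e^3K^2\sum_{\nu\ \mathrm{cut}}(e\eta)^{m(\nu)}\le2e^4K^2\varrho^k .
\end{equation}

The sampler minimizes $\cN$ subject to Eq.~\eqref{eq:system} twice, normalizing first one and then the other component of $(\beta_{\mathrm{root}},\alpha_{\mathrm{root}}-\beta_{\mathrm{root}})$ to one.
It keeps the cheaper solution $\hat\xi$, and calls this root vector $\hat v$.
If neither problem is feasible, it takes $\hat v=(1,0)$.
Swapping the components when $j\in G$ gives the estimate $\hat u$.
With Gaussian elimination, the whole computation takes $N^{O(1)}Q^{6k}$ operations.

\begin{lemma}
\label{lem:ratio}
For every assignment of references,
\begin{equation}
\sum_yp_{j-1}(y)\,|\pi(u)-\pi(\hat u)|\le50KM\varrho^{k/2}.
\end{equation}
\end{lemma}

\begin{proof}
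Fix $y$ with $\tilde v\ne0$.
Regard each unknown as a vector in $\mathbb C^2$, made of its values in $\xi$ and in $\hat\xi$, and let $\wedge$ denote the determinant of two such vectors.
Since $z_\nu\wedge z_\nu=0$, Eq.~\eqref{eq:system} gives, at every uncut node,
\begin{equation}
\label{eq:wedge}
\begin{aligned}
\alpha_\nu\wedge\beta_\nu
&=\sum_{\nu'}\alpha_{\nu'}\wedge\beta_\nu+W(\Gamma_1)\,z_\nu\wedge\beta_\nu\\
&=\sum_{\nu'}\alpha_{\nu'}\wedge\beta_{\nu'}+\sum_{\nu''}\alpha_{\nu''}\wedge\beta_{\nu''}.
\end{aligned}
\end{equation}
The determinant at the root is thus the sum of the determinants at the cut nodes.
By the Cauchy--Schwarz inequality,
\begin{equation}
|\det(\tilde v,\hat v)|\le\sqrt{\cN(\xi)\,\cN(\hat\xi)} .
\end{equation}
Dividing $\xi$ by the larger component of $\tilde v$ gives a feasible point of one of the two problems, so $\cN(\hat\xi)\le2\cN(\xi)/\|\tilde v\|^2$.
Since $\|\hat v\|\ge1$, we obtain $\dist(\tilde v,\mathbb C\hat v)\le\sqrt2\,\cN(\xi)/\|\tilde v\|$.
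This distance is also at most $\|\tilde v\|$, and multiplying the two bounds gives
\begin{equation}
\dist(\tilde v,\mathbb C\hat v)^2\le\sqrt2\,\cN(\xi).
\end{equation}
This holds trivially when $\tilde v=0$, and it contains no division by an amplitude.

Summing over $y$ with Eq.~\eqref{eq:cheap} gives $\|\dist(\tilde v,\mathbb C\hat v)\|_2\le13K\varrho^{k/2}$.
Adding Eq.~\eqref{eq:trunc} gives $\|\dist(u,\mathbb C\hat u)\|_2\le25KM\varrho^{k/2}$.
By Eq.~\eqref{eq:unorm}, the sum in the statement is at most
\begin{equation}
2\sum_y\|u\|\dist(u,\mathbb C\hat u)\le2\,\|\dist(u,\mathbb C\hat u)\|_2 .
\end{equation}
\end{proof}

\subsection{Maintaining the reference}

Finding a smallest explanation from scratch is a decoding problem.
The sampler avoids it by updating the previous reference.
Let $\mathrm{Search}(G')$ return a smallest set among $G'$ and the sets $G'+c$ with $c\in\cP_j$.

Call $y$ \emph{dense at $j$} if it has a reference $G$ in $[j-1]$ such that $|G\cap c|\ge|c|/2-1$ for some polymer $c\ni j$ with $|c|>k$.

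\begin{lemma}
\label{lem:ref}
Let $G$ be a reference for $y$ in $[j-1]$.
If $y$ is not dense at $j$, then $\mathrm{Search}(G)$ and $\mathrm{Search}(G+\{j\})$ are references in $[j]$ for $y$ and $y+a_j$, respectively.
A record drawn from $p_{j-1}$ is dense at $j$ with probability at most $K\varrho^k$.
\end{lemma}

\begin{proof}
Let $G'$ be $G$ or $G+\{j\}$, and let $G^*$ be a reference in $[j]$ for the record that $G'$ explains.
Decompose $G'+G^*$ into polymers.
Their effects on the size of $G'$ add.
A polymer that avoids $j$ cannot reduce this size, because $G$ is smallest in $[j-1]$.
Hence either $G'$ is a reference, or $G'+c$ is a strictly smaller reference for a single polymer $c\ni j$.
In the second case $|G'\cap c|>|c|/2$, so $|G\cap c|\ge|c|/2-1$, and therefore $|c|\le k$.

For the probability bound, assign a witness $(G,c)$ to each dense record, and work in $[j-1]$ with the true angles.
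Classifying silent sets by their polymers that meet $c$ gives $\Psi_{j-1}(y)=\sum_\Gamma H(\Gamma,c)$, summed over families all of whose members meet $c$.
By Lemmas~\ref{lem:count} and~\ref{lem:pin}, the norm of $\Psi_{j-1}$ on dense records is at most
\begin{equation}
\sum_{c\ni j,\ |c|>k}K\eta^{|c|}e^{|c|/2}\le K\sum_{m>k}\varrho^m\le K\varrho^k .
\end{equation}
The probability is the square of this norm, and so is no larger.
\end{proof}

The replica sampler is now complete.
It draws $y$ from the ideal circuit by stabilizer simulation~\cite{aaronson} and sets $G=\emptyset$.
For $j=1,\dots,M$ it then performs three steps.
\begin{enumerate}
\item Compute $\hat u$ as in Sec.~\ref{sec:ls}, using the reference $\mathrm{Search}(G)$.
\item Draw $x_j$ uniformly from $[0,1]$.
\item If $x_j\le\pi(\hat u)$, replace $G$ by $\mathrm{Search}(G)$.
Otherwise replace $y$ by $y+a_j$ and $G$ by $\mathrm{Search}(G+\{j\})$.
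\end{enumerate}
The set $G$ always explains $y$, so these steps are defined even if an earlier search missed the minimum.

Several ingredients come from earlier work.
Solving for a ratio on a truncated coupling tree is Moitra's method for approximate counting~\cite{moitra}, and our tree is modeled on its recursive versions~\cite{wangyin,chen}.
Those arguments use linear programs and rely on positive weights.
Here the identity~\eqref{eq:wedge} and the mean-square bound~\eqref{eq:cheap} take the place of positivity.
The observation that a smallest explanation covers at most half of a silent cluster is standard in threshold proofs~\cite{kovalev,gottesman}.
Resumming unconstrained faults into norm-preserving operations is used in Ref.~\cite{agp}, and for qLDPC codes in Refs.~\cite{han,zhao}.
The tree count in Lemma~\ref{lem:tree} is the usual one for polymer models~\cite{kp}.

Cluster expansions have previously given amplitudes of near-identity circuits~\cite{mann} and additive estimates of output probabilities of shallow circuits~\cite{coudron}.
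Neither provides a sampler in our setting, where a typical record has a constant density of detection events.
Other recent simulators for non-Pauli error correction appear in Refs.~\cite{qmctwin,quasistim}; we know of no polynomial cost bound for them at fixed noise strength.

\section{Results: from the sampler to logical error rates}
\label{sec:results}

We first combine the estimates above into a guarantee for the complete record.
We then remove the remaining bias from logical error rates.
Finally, we verify the circuit conditions for memory experiments and compare with earlier samplers.

\subsection{Accuracy and cost}

\begin{theorem}
\label{thm:main}
There are constants $\gamma_0>0$ and $b$, depending only on $r,\kappa,\lambda,q,\tau$, with the following property.
Let a circuit satisfy (C1)--(C3), and let its error model satisfy (N1) and (N2) with $0<\gamma\le\gamma_0$.
For every $\delta\in(0,1)$, the replica sampler draws the complete measurement record to total variation distance $\delta$ using
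\begin{equation}
\label{eq:cost}
N^{O(1)}\,(N/\delta)^{\,b/\ln(1/\gamma)}
\end{equation}
operations.
\end{theorem}

\begin{proof}
Run the exact chain of Eq.~\eqref{eq:keep} with the same initial record and the same numbers $x_j$.
Its record after step $j$ has distribution $p_j$.
Declare a failure at step $j$ if none has occurred earlier and either the incoming record is dense at $j$ or the two chains make different decisions.
By Lemma~\ref{lem:ref}, the sampler holds a true reference until a failure occurs.
This reference may depend on the history, so we apply Lemma~\ref{lem:ratio} with the worst reference for each $y$.
A failure at step $j$ then has probability at most $K\varrho^k+50KM\varrho^{k/2}$.
The two outputs therefore differ with probability at most
\begin{equation}
\label{eq:deltak}
\delta_k=51KM^2\varrho^{k/2}.
\end{equation}

Take the least $k$ with $\delta_k\le\delta$, which also ensures $M\varrho^k\le1$.
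Since $K=16(eQ/\varrho)^6$ and $\varrho\le1/2$,
\begin{equation}
k\le\frac{2\ln(M^2/\delta)}{\ln(1/\varrho)}+O(1).
\end{equation}
The cost is $N^{O(1)}Q^{6k}$.
Since $\varrho=O(\gamma^{1/8})$ and $M=O(N)$, this has the form~\eqref{eq:cost} for small enough $\gamma_0$.
\end{proof}

There is no lower limit on $\delta$ in terms of $d$.
When $k$ reaches $d'$, large polymers enter the tree, and the sampler accounts for interference between histories that differ by a logical operator.

\subsection{Unbiased logical error rates}

Fix any decoder.
Let $f(y)\in\{0,1\}$ indicate that it fails on the record $y$, so that $\Pf=\sum_yp_M(y)f(y)$.
We remove the truncation bias by the randomized telescoping of Rhee and Glynn~\cite{rhee}.

\begin{theorem}
\label{thm:unbiased}
Under the hypotheses of Theorem~\ref{thm:main}, possibly with a smaller $\gamma_0$, there is a random variable $Y$ with
\begin{equation}
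\mathbb E\,Y=\Pf,\qquad \mathbb E\,Y^2\le2\Pf+\delta .
\end{equation}
In expectation, drawing $Y$ takes the number of operations in Eq.~\eqref{eq:cost} and $O(1)$ decoder calls.
\end{theorem}

\begin{proof}
Let $t=Q^{-7}$, and lower $\gamma_0$ so that $\varrho\le t^4$.
Let $Y_i$ be the value of $f$ on the output of the sampler with cutoff $k+i$, using the same initial record and the same numbers $x_j$ for all $i$.
Draw an independent integer $I\ge0$ with $\Pr(I\ge i)=t^i$, and return
\begin{equation}
Y=Y_0+\sum_{i=1}^{I}t^{-i}(Y_i-Y_{i-1}).
\end{equation}
The exact chain does not depend on the cutoff.
Equation~\eqref{eq:deltak} thus gives $\Pr(Y_i\ne Y_{i-1})\le2\delta_kt^{2(i-1)}$, and the $i$th correction has root mean square at most $\sqrt{2\delta_k}\,t^{i/2-1}$.
These bounds sum to $O(\sqrt{\delta_k})$.
The series therefore converges in mean square, and $\mathbb E\,Y=\lim_i\mathbb E\,Y_i=\Pf$.
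Also
\begin{equation}
\mathbb E\,Y^2\le2\,\mathbb E\,Y_0+O(\delta_k)\le2\Pf+O(\delta_k).
\end{equation}
Choose the least $k$ that makes the last term at most $\delta$ and has $\delta_k\le1$.
The expected cost is $N^{O(1)}\sum_it^iQ^{6(k+i)}\le2N^{O(1)}Q^{6k}$, and the expected number of decoder calls is $\sum_it^i$.
\end{proof}

With $\delta$ of order $\Pf$, a fixed relative accuracy needs $O(1/\Pf)$ shots, as in ordinary Monte Carlo sampling of Pauli noise.
Apart from decoding, the total cost is $N^{O(1)}\Pf^{-1-O(1/\ln(1/\gamma))}$.

\subsection{Surface-code and qLDPC memories}

Consider a CSS code with bounded check weights and a bounded number of checks per qubit.
Say that it is \emph{locally generated up to $d_0$} if the following holds.
Every Pauli that commutes with the checks and is supported in a connected set of $m<d_0$ qubits is a product of checks within distance $O(m)$ of that set.
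Here two qubits are adjacent if they share a check.

The planar and toric surface codes have this property with $d_0$ proportional to the code distance.
Inside a small box, the $X$ and $Z$ parts of such a Pauli consist of closed loops and of strings with both ends on one boundary, and each of these is the product of the checks it encloses.

A memory experiment prepares the data in $\ket0$, runs $T\ge d_0$ rounds, and measures the data in $Z$.
Each round uses one fresh ancilla per check and a bounded-depth Clifford circuit $C$, whose gates couple qubits at bounded distance in the Tanner graph.
It acts as $C\ket\varphi\ket0=\sum_s\Pi_s\ket\varphi\ket s$, where $\Pi_s$ projects onto syndrome $s$.
The detectors compare consecutive outcomes of each check.
For $Z$ checks they also include the first outcome, and the comparison of the last outcome with the final data.

\begin{proposition}
\label{prop:memory}
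For a code that is locally generated up to $d_0$, the memory experiment satisfies (C1) and (C2) with $d=\Omega(d_0)$ and with constants independent of the code size and of $T$.
It satisfies (C3) whenever $N\le e^{O(d_0)}$.
\end{proposition}

\begin{proof}
Distance between wires agrees, up to constants, with distance in the Tanner graph plus the number of rounds between them.
Gate moves push any fault to the end of its round, within a bounded light cone.
Measurement moves then leave only a data Pauli and flips of ancilla outcomes.

We need two further relations.
\begin{enumerate*}[label=(\alph*), itemjoin={{ }}]
\item A single-qubit data Pauli before a round is equivalent to the same Pauli after it, together with flips of the checks that anticommute with it.
\item A check operator after a round is equivalent to $Z$ on its ancilla, which is a move.
\end{enumerate*}
Both hold on all states $\ket\varphi\ket0$ by the formula for $C$.
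In each case, pull the product of the two patterns back to the start of the round.
The result is a Pauli that acts as a scalar on all $\ket\varphi\ket0$, and so is a product of $Z$ operators on ancillas in the light cone.
Both relations are therefore products of nearby moves.

By (a), a fault in round $t$ flips the same outcomes in all later rounds.
It can thus flip only nearby detectors that involve round $t$, which proves (C1).

For (C2), take a pattern that flips no detector and lies in a connected set of $m<d$ wires spanning rounds $t_0$ to $t_1$.
For a suitable $d=\Omega(d_0)$, this range does not include both the first and the last round.
Using (a), push the pattern forward to a data Pauli $E$ after round $t_1$ and outcome flips $f_t$ for $t_0\le t\le t_1$.
These stay within bounded spatial distance of the set.
Because no detector is flipped, the $f_t$ are all equal, and they equal the syndrome of $E$ if $t_1<T$.

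If $t_0>1$, then all $f_t$ vanish.
For $t_1<T$, this means that $E$ commutes with all checks.
For $t_1=T$, measurement moves remove the $Z$ part of $E$, and the final detectors show that its $X$ part commutes with all checks.

If $t_0=1$, then the first-round detectors show that the $X$ part of $E$ commutes with all checks.
Apply the $Z$ part of $E$ as preparation moves, and push it forward by (a).
This cancels the $Z$ part of $E$ and all the $f_t$.

In every case, what remains is a data Pauli that commutes with the checks and lies in a connected set of $O(m)<d_0$ qubits.
It is a product of checks within distance $O(m)$, and (b) removes them.
All the moves used lie within distance $O(m)$ of the original set.
\end{proof}

A distance-$d$ surface-code memory with $d$ rounds can therefore be sampled in time $\mathrm{poly}(d,1/\delta)$ under any sufficiently weak error model of Sec.~\ref{sec:background}.

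Twirling has no such guarantee at any noise strength.
Suppose that in every round one data qubit is rotated by $e^{-i\theta Z}$ in each of two successive idle steps, with no other noise.
The adjacent detectors fire with probability $\sin^22\theta$, independently in each round.
Twirling each step gives $\tfrac12\sin^22\theta$, so for fixed small $\theta$ the total variation error tends to one as $d$ grows.
The same is true of XPauli, which reduces to the ordinary twirl when nothing leaks.

The closest rigorous samplers that retain coherence treat surface codes with ideal syndrome extraction, under single-qubit $Z$ rotations~\cite{bekp} or under $ZZ$ crosstalk alone~\cite{darmawan}.
They are exact and work at all angles.
For the two kinds of noise combined, Darmawan, Kolesnyk, and K\"onig show that sampling to multiplicative error, with angles in multiples of $\pi/8$, would collapse the polynomial hierarchy~\cite{darmawan}.
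Theorem~\ref{thm:main} shows that at small angles the combined noise can be sampled efficiently in total variation, even with faulty syndrome extraction.

\section{Conclusions and outlook}
\label{sec:outlook}

Below a constant noise strength, the records of a fault-tolerant Clifford circuit can be sampled in polynomial time under general local noise, with coherence and leakage retained.
Logical error rates can be estimated without bias, using the same order of shots as for Pauli noise.
In this regime, the choice between accuracy and scalability in the sampler hierarchy of Ref.~\cite{plaquette} is unnecessary.

The main limitation is quantitative.
The proof requires $\varrho\le1/2$, so $\gamma_0$ is at most of order $A^{-8}$, where $A$ is a large constant from worst-case counting.
This is far below experimental error rates, and the theorems say nothing about behavior near the error-correction threshold.
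We have not implemented the sampler or analyzed its stability in finite precision.
The algorithm can be run at any noise strength, and whether modest cutoffs suffice at realistic rates is open.

The structural hypotheses also restrict the scope.
Leakage that is never removed violates (N2), and repetition codes violate (C2).
Some condition like (C2) is needed: a $T$ gate is a product of $O(1/\gamma)$ admissible rotations, so circuits without detectors would include universal quantum computation.
Extending the sampler to adaptive circuits, and to circuits with a few logical non-Clifford gates, are natural next problems.

\section*{Data availability}

This work is theoretical, and no data were generated.

\end{document}
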